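\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hb}{\bar{\mathfrak{h}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\str}{str}

\begin{document}
\title{Formality of cyclic cochains beyond tree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an odd vector space of dimension $d\geq 2$, cyclic formality extends to all genera for operations with fewer than $d$ inputs. It fails for $d$ inputs.
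\end{abstract}
\maketitle

\section{Introduction}
Willwacher and Calaque \cite{WC} established the following conjecture of Kontsevich.

\begin{thm}[Cyclic Formality Theorem]
\label{thm:wc}
For a manifold $M$ with volume form $\omega$, the dg Lie algebra of cyclically invariant polydifferential operators on $M$ is $L_\infty$-quasi-isomorphic to $(T_{poly}(M)[u],u\dv_\omega)$.
\end{thm}

This is a statement about genus zero surfaces with one output. If the algebra of functions is finite dimensional, one can take traces, and other surfaces act as well. Among graded vector spaces this happens exactly for the odd ones. So let
\[
A=\Lambda(e_1,\dots,e_d),\qquad |e_i|=1,
\]
with the Berezin integral as volume form, and let $\g$ be the dg Lie algebra of cyclic cochains of $A$. It carries a cobracket $\delta$ which makes it a dg involutive Lie bialgebra \cite{Sch,Bar,CFL}. The homotopy version of this structure is an $IBL_\infty$-algebra. It has an operation $\fp_{k,l,g}$ for the surface of genus $g$ with $k$ inputs and $l$ outputs. The $\fp_{k,1,0}$ form an $L_\infty$-algebra, the \emph{tree part}. We call all the others \emph{loop operations}.

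The direct all genus analogue of Theorem \ref{thm:wc} would say that $\g$ is equivalent to polyvector fields with no loop operations at all. We determine the exact order to which this holds.

\begin{thm}
\label{thm:main}
Let $d\geq 2$ and let $T$ be any $L_\infty$-algebra quasi-isomorphic to the dg Lie algebra $\g$.
\begin{enumerate}
\item $T$ is the tree part of an $IBL_\infty$-algebra which is quasi-isomorphic to $(\g,\delta)$, and in which all loop operations with fewer than $d$ inputs vanish, for every genus and every number of outputs.
\item In every $IBL_\infty$-algebra quasi-isomorphic to $(\g,\delta)$, some operation $\fp_{k,2,0}$ with $k\leq d$ is nonzero.
\end{enumerate}
In particular, the dg involutive Lie bialgebra $\g$ is not formal.
\end{thm}

The example to keep in mind is $T=T_{poly}(\R^{0|d})[u]$, since the graph formulas of \cite{WC} also make sense for odd coordinates. Our proofs do not use these formulas.

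The proof divides according to the surface. Everything beyond the annulus $(l,g)=(2,0)$ is handled at once by the representation theory of $GL_d$. The annulus is the hard case. Its operations form a Chevalley--Eilenberg cocycle, whose \emph{order} is the largest $k$ such that the components with fewer than $k$ inputs can be removed by a coboundary.

\begin{thm}
\label{thm:order}
For $d\geq2$, the cobracket of $\g$ has order exactly $d$.
\end{thm}

For the lower bound we factor the cobracket through $d$ maps of cyclic complexes, one for each coordinate, and each of them is zero on homology. For the upper bound we write down a deformation of $A$ that detects it.

As an application, every cyclic $A_\infty$-deformation of $A$ of order less than $d$ extends, up to gauge, to a solution of the quantum master equation in all genera. There is a deformation of order $d$ which does not (Theorem \ref{thm:lift}).

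These results fall short of a complete all genus formality theorem. Such a theorem would have to describe the loop operations with $d$ or more inputs in terms of polyvector fields. We show that they cannot all be removed, but we do not compute them.

Campos and Ward \cite{CW} have strengthened Theorem \ref{thm:wc} within genus zero. The obstruction theory for quantum lifts of cyclic $A_\infty$-algebras is due to Hamilton \cite{Ham}. Closest to Theorem \ref{thm:order} is the work of Costello and Li \cite{CL} on holomorphic Chern--Simons theory on $\mathbb{C}^d$. They find an annulus anomaly given by wheels with at least $d+1$ vertices, and cancel it against closed strings. Their setting is that of local functionals on a Dolbeault complex. Here no locality is imposed on the equivalences, and no Feynman integrals occur.

\subsection{Structure of the paper}
Sections \ref{sec:cochains} and \ref{sec:ibl} fix notation for cyclic cochains and for $IBL_\infty$-algebras. Section \ref{sec:pieri} treats the surfaces beyond the annulus. Sections \ref{sec:lower} and \ref{sec:upper} contain the two halves of Theorem \ref{thm:order}. Theorem \ref{thm:main} is deduced in section \ref{sec:proof}, and section \ref{sec:app} gives the application.

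\subsection{Acknowledgements}
Viewing a cobracket as a noncommutative divergence follows \cite{AKKN}. Lemma \ref{lem:ghost} is a form of Kelly's ghost lemma \cite{Kelly}. The relation \eqref{equ:relation} was suggested by the quadratic terms in the deformed double current algebra, cf.~\cite{Cos}.

\section{Hochschild and Cyclic Cochains}
\label{sec:cochains}
We work over $\R$, and every sign written $\pm$ is a Koszul sign or a fixed convention. Let $e_I$, $I\subset\{1,\dots,d\}$, be the monomial basis of $A$. Let $\bar A$ be the span of the $e_I$ with $I\neq\emptyset$, and let $\int a$ be the coefficient of $e_1\cdots e_d$ in $a$. The dual basis of $A[1]$ is denoted by $x_I$. We give $x_I$ the \emph{weight} $|I|$. Its degree is $1-|I|$. Let $U$ be the span of $x_1,\dots,x_d$.

The Connes complex of $A$ is
\[
N=\bigoplus_{n\geq1}\big(A[1]^{\otimes n}\big)_{\mathbb{Z}/n}.
\]
Its graded dual $C$ is spanned by the nonempty cyclic words in the $x_I$. The degree of a word is its length minus its weight. Hence $C$ is finite dimensional in each weight and degree. The words without $x_\emptyset$ span the subcomplex $\bar C$ of normalized cochains. It is finite dimensional in each weight, and all its weights are positive.

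\subsection{The divergence}
Let
\[
\h=\bigoplus_{n\geq0}\Hom(A[1]^{\otimes n},A[1])
\]
be the Hochschild dg Lie algebra. Its differential is the bracket with the product $\mu$ of $A$. It is the Lie algebra of derivations of the free algebra on the $x_I$, and it acts on $N$ and $C$. The normalized cochains form a dg Lie subalgebra $\hb\subset\h$, and the inclusion is a quasi-isomorphism.

For $\phi\in\h$ define $\Div\phi\in C\otimes C$ by
\begin{equation}
\label{equ:div}
(\Div\phi)(a_1\cdots a_p\otimes b_1\cdots b_q)
=\sum\pm\str\big(c\mapsto\pm\phi(a_1,\dots,a_p,c,b_1,\dots,b_q)\big).
\end{equation}
Here $p,q\geq1$, and the sum runs over the cyclic rotations of the $a$'s and of the $b$'s. This is the trace of the noncommutative Jacobian matrix of $\phi$, with the empty words dropped. By the chain rule,
\[
\Div[\phi,\psi]=\phi\cdot\Div\psi-(-1)^{|\phi||\psi|}\psi\cdot\Div\phi .
\]
Also $\Div\mu=0$, because $\mu$ has only two arguments. So $\Div$ is a Chevalley--Eilenberg cocycle of the dg Lie algebra $\h$.

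\subsection{The Lie bialgebra}
The dg Lie subalgebra $\g\subset\h$ consists of those $\phi$ for which $\int\phi(a_1,\dots,a_n)a_0$ is cyclically invariant. Thus $\g\cong C[2-d]$ as a $\g$-module. The cobracket $\delta$ is the restriction of $\Div$ to $\g$, up to a nonzero normalizing factor.

In terms of words, the bracket deletes a letter $x_I$ from one word and the complementary letter $x_{I^c}$ from another, and joins the two words. The cobracket deletes such a pair from a single word and splits it. The group $GL(U)$ acts polynomially on $C$ and commutes with the differential. The deleted pair transforms like $\det U$. Hence the bracket and the cobracket are equivariant as maps
\begin{equation}
\label{equ:twist}
C\otimes C\to C\otimes\det U,\qquad C\to C\otimes C\otimes\det U.
\end{equation}
We always let $GL(U)$ act on $\g$ through its action on $C$.

\section{$IBL_\infty$ algebras}
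\label{sec:ibl}
For a graded space $L$ put $E_kL=S^k(L[1])$. An $IBL_\infty$-structure on $L$ is a family of maps $\fp_{k,l,g}:E_kL\to E_lL$, with $k,l\geq1$ and $g\geq0$. For each connected surface, the sum over all ways of gluing it from two operations has to vanish. A morphism has components $\ff_{k,l,g}$ indexed in the same way. It is a quasi-isomorphism if $\ff_{1,1,0}$ is. We use the conventions of \cite{CFL} and two standard facts \cite{CFL,HLV}.

\begin{itemize}
\item[(T)] \emph{Transfer.} A contraction of a dg involutive Lie bialgebra onto its cohomology yields a quasi-isomorphic $IBL_\infty$-structure on the cohomology. The operation $\fp_{k,l,g}$ is a sum over connected graphs with $k+l+2g-2$ trivalent vertices. The vertices carry the bracket or the cobracket, and the edges and legs carry the maps of the contraction. Quasi-isomorphisms can be inverted up to homotopy.
\item[(I)] \emph{Transport.} Given a structure $\fp$, any family $\ff_{k,l,g}$ of the correct degrees with $\ff_{1,1,0}$ invertible is an isomorphism from $\fp$ to a uniquely determined structure.
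\end{itemize}

\subsection{Cochains and Maurer--Cartan elements}
For an $L_\infty$-algebra $L$ and a module $M$, let
\[
CE(L,M)=\prod_{k\geq0}\Hom(E_kL,M),
\]
with differential $D$. Let $F^k$ be the subcomplex of cochains whose components with fewer than $k$ inputs vanish. Quasi-isomorphisms in $L$ or in $M$ induce quasi-isomorphisms on each $F^k/F^{k+1}$, hence on each $F^1/F^k$.

A \emph{test algebra} is a finite dimensional graded commutative dg algebra $R=\R\oplus\m$, with $\m$ a nilpotent dg ideal. Let $L$ be a dg Lie algebra. A Maurer--Cartan element $\gamma\in L\otimes\m$ defines a twisted differential $\p_\gamma$ on $M\otimes R$. For a cochain $c$ put $c(\gamma)=\sum_k\frac1{k!}c_k(\gamma,\dots,\gamma)$. Then
\begin{equation}
\label{equ:eval}
(Dc)(\gamma)=\p_\gamma\big(c(\gamma)\big).
\end{equation}
A cochain is determined by its values on all pairs $(R,\gamma)$. Indeed, the coalgebra $\bigoplus_kE_kL$ is a union of finite dimensional dg subcoalgebras, and their duals are test algebras.

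\subsection{The order}
Let $L$ be an $IBL_\infty$-algebra. Its tree part acts on $E_2L$. The relations for genus zero and two outputs say precisely that $\fp_{\bullet,2,0}$ is a cocycle in $F^1CE(L,E_2L)$.

\begin{defi}
The \emph{order} $o(L)$ is the supremum of those $k$ for which $\fp_{\bullet,2,0}$ is exact in $F^1/F^k$.
\end{defi}

\begin{lemma}
\label{lem:invariance}
Quasi-isomorphic $IBL_\infty$-algebras have the same order. An isomorphism whose tree part is the identity changes $\fp_{\bullet,2,0}$ by $\pm D\ff_{\bullet,2,0}$.
\end{lemma}
\begin{proof}
The tree part of a morphism $\ff:L\to L'$ induces filtered chain maps
\[
CE(L,E_2L)\longrightarrow CE(L,E_2L')\longleftarrow CE(L',E_2L').
\]
The morphism equation for genus zero and two outputs says that the images of $\fp_{\bullet,2,0}$ and $\fp'_{\bullet,2,0}$ differ by $\pm D\ff_{\bullet,2,0}$. If $\ff$ is a quasi-isomorphism, both arrows are quasi-isomorphisms on $F^1/F^k$.
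\end{proof}

\section{Operations beyond the annulus}
\label{sec:pieri}
Let $H$ be the cohomology of $\g$. We call a family of operations or of morphism components on $H$ \emph{homogeneous} if its $(k,l,g)$-component is $GL(U)$-equivariant as a map
\begin{equation}
\label{equ:hom}
E_kH\to E_lH\otimes(\det U)^{\otimes(k+l+2g-2)}.
\end{equation}
Since $GL(U)$ is reductive, there is an equivariant contraction of $\g$ onto $H$. By (T) and \eqref{equ:twist}, the transferred structure is homogeneous. The exponent in \eqref{equ:hom} is minus the Euler characteristic of the surface, so it is additive under gluing. Therefore transport along a homogeneous family preserves homogeneity.

\begin{prop}
\label{prop:pieri}
In every homogeneous $IBL_\infty$-structure on $H$, one has $\fp_{k,l,g}=0$ whenever $k<d$ and $l+2g\geq3$.
\end{prop}
\begin{proof}
By the Hochschild--Kostant--Rosenberg theorem, the graded dual of $HH_\bullet(A)$ is $S(U)\otimes\Lambda(U)$ as a $GL(U)$-module. By Connes' spectral sequence, each irreducible constituent of $H$ occurs in this module. So each constituent of $E_kH$ occurs in $S(U)^{\otimes k}\otimes\Lambda(U)^{\otimes k}$.

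Now apply Pieri's rules. The Young diagrams occurring in $S(U)^{\otimes k}$ have at most $k$ rows. Each factor $\Lambda(U)$ adds at most one box to each row. Since $d>k$, every diagram $\lambda$ in the source of \eqref{equ:hom} satisfies $\lambda_d\leq k$.

The representation $E_lH$ is polynomial. So every diagram in the target satisfies $\lambda_d\geq k+l+2g-2>k$. Source and target have no constituent in common.
\end{proof}

\section{The order is at least $d$}
\label{sec:lower}
In this section we show:

\begin{prop}
\label{prop:lower}
The cocycle $\Div$ is exact in $F^1/F^d$ of $CE(\h,C\otimes C)$. Consequently $o(\g)\geq d$.
\end{prop}

Cochains with values in spaces $\Hom(M,M')$ can be composed by the cup product. This composition satisfies the Leibniz rule and maps $F^i\otimes F^j$ to $F^{i+j}$. A map of dg modules is a cocycle with no inputs.

\begin{lemma}
\label{lem:ghost}
Let $f_1,\dots,f_d$ be composable maps of dg modules over a dg Lie algebra, each of them zero on cohomology. Then $f_1\cdots f_d$ is cohomologous to a cocycle in $F^d$.
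\end{lemma}
\begin{proof}
Over a field, $f_i$ has a linear null-homotopy $h_i$. Then $f_i-Dh_i$ is a cocycle in $F^1$. The product of these $d$ cocycles lies in $F^d$ and is cohomologous to $f_1\cdots f_d$.
\end{proof}

\subsection{A chain of modules}
Let $Q$ be the free algebra on the $x_I$ with $I\neq\emptyset$, with the cobar differential $\p$. It is the Koszul resolution of $S=\R[x_1,\dots,x_d]$, and $\bar C=Q/(\R+[Q,Q])$.

For $0\leq j\leq d$ consider the right $A$-module $A_j=A/(e_{j+1},\dots,e_d)$. Let $\K$ be the dg category of these modules and their normalized $A_\infty$-maps. We write $K_0,\dots,K_d$ for its objects. Explicitly,
\[
\K(K_i,K_j)=\bigoplus_{q\geq0}\Hom(A_i\otimes\bar A[1]^{\otimes q},A_j)=\Hom(A_i,A_j)\otimes Q.
\]
Composition is matrix multiplication, with the entries multiplied in the opposite order. We use this opposite product on $Q$ from now on, which does not change $\bar C$. The differential is $\p+[B,\cdot]$. Here $B_j\in\End(A_j)\otimes Q$ encodes the action of $\bar A$ on $A_j$, and $\p B_j+B_j^2=0$.

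An element $\phi\in\hb$ amounts to a derivation $X_\phi$ of $Q$ together with an element $r_\phi=\pm\phi(x_\emptyset)\in Q$. The Maurer--Cartan equation for $\gamma\in\hb\otimes\m$ reads
\[
(\p+X_\gamma)^2=[r_\gamma,\cdot],\qquad(\p+X_\gamma)r_\gamma=0,
\]
where $\p$ now includes the differential of $R$. It follows that $\K\otimes R$ is a curved dg category $\K_\gamma$, with
\begin{equation}
\label{equ:curved}
\text{differential }\ \p+X_\gamma+[B,\cdot]\quad\text{and curvature }\ r_\gamma\,\mathrm{id}+X_\gamma(B).
\end{equation}
The deformation \eqref{equ:curved} is linear in $\gamma$. So it defines a morphism of dg Lie algebras from $\hb$ to the Hochschild cochains of $\K$, and of each full subcategory of $\K$.

Let $M_j$ be the Connes complex of the full subcategory on $K_j,\dots,K_d$. We obtain maps of dg $\hb$-modules
\begin{equation}
\label{equ:chain}
M_d\hookrightarrow M_{d-1}\hookrightarrow\cdots\hookrightarrow M_0\xrightarrow{\ \str\ }\bar C .
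\end{equation}
The last map has degree one. It is the supertrace on words of length one and zero on longer words. It intertwines the twisted differentials, because the supertrace kills commutators and because inserting the curvature increases the length.

\begin{lemma}
\label{lem:zero}
Each inclusion $M_{j+1}\hookrightarrow M_j$ is zero on cohomology.
\end{lemma}
\begin{proof}
We use Keller's theorem \cite{Kel}: cyclic homology is invariant under derived Morita equivalence, and the map induced by a bimodule which is perfect over the target depends only on its class in the Grothendieck group of such bimodules.

The quasi-isomorphism $Q\to S$ gives a quasi-equivalence from $\K$ to a full dg subcategory of dg $S$-modules. It sends $K_j$ to the Koszul complex
\[
\Lambda(e_1,\dots,e_j)\otimes S\quad\text{with differential }\ \sum_{i\leq j}x_ie_i .
\]
We work with these complexes. The algebra
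\[
G=\Lambda(e_1,\dots,e_{j+1})\otimes\R[x_{j+2},\dots,x_d]
\]
acts on $K_{j+1}$ by multiplication. The map $G\to\End_S(K_{j+1})$ is a quasi-isomorphism, as one sees one variable at a time. Each $K_i$ with $i>j+1$ is an iterated cone of shifts of $K_{j+1}$. Hence $M_{j+1}$ computes the cyclic homology of $G$, and the map in question is induced by the bimodule $\Hom_S(-,K_{j+1})$.

There is an exact sequence of dg $G$-$S$-bimodules, split as graded $S$-modules,
\[
0\to e_{j+1}K_{j+1}\to K_{j+1}\to K_j\to0 .
\]
Multiplication by $e_{j+1}$ identifies the first term with $K_j[-1]$, as a bimodule. So the class of our bimodule is $-[K_j]+[K_j]=0$.
\end{proof}

\subsection{Factoring the divergence}
For normalized $\phi$ we have $\Div\phi\in C\otimes\bar C\subset\Hom(N,\bar C)$.

\begin{lemma}
\label{lem:factor}
There is a weight preserving cocycle $\Phi\in CE(\hb,\Hom(N,M_d))$ whose composition with \eqref{equ:chain} is $\Div$.
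\end{lemma}
\begin{proof}
Let $\gamma\in\hb\otimes\m$ be a Maurer--Cartan element. Then $m=\mu+\gamma$ is a strictly unital curved $A_\infty$-structure on $A\otimes R$. For $p\geq0$ define $F_p(a_1,\dots,a_p)\in\End(A)\otimes Q\otimes R$ as the map
\[
(c,b_1,\dots,b_q)\mapsto m(a_1,\dots,a_p,c,b_1,\dots,b_q),\qquad b_i\in\bar A .
\]
Then $F_0=B_d+J$, where $J$ is linear in $\gamma$.

Sort the terms of the $A_\infty$-relation for $(a_1,\dots,a_p,c,b_1,\dots,b_q)$ by the position of the inner operation.
\begin{enumerate}
\item If it stands to the left of $c$, we get the terms $F(\dots,m(\dots),\dots)$.
\item If it contains $c$, we get the products $F_i\,F_{p-i}$.
\item If it stands to the right of $c$, split its output according to $A=\bar A\oplus\R1$. The first part gives $(\p+X_\gamma)F_p$. By strict unitality the second part contributes only for $p=0$, where it gives $r_\gamma\,\mathrm{id}$.
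\end{enumerate}
Substitute $F_0=B_d+J$ and compare with \eqref{equ:curved}. The relations then say that $(J,F_1,F_2,\dots)$ is a morphism of curved $A_\infty$-algebras from $(A\otimes R,m)$ to $\K_\gamma(K_d,K_d)$.

Such a morphism induces a chain map of Connes complexes
\[
\Phi(\gamma):(N\otimes R,\p_\gamma)\to(M_d\otimes R,\p_\gamma).
\]
It cuts a cyclic word into consecutive blocks in all ways, applies $F$ to each block, and inserts any number of copies of $J$ between the blocks. The sum is finite because $\m$ is nilpotent. The formula is a universal power series in $\gamma$, so it defines a cochain $\Phi$. By \eqref{equ:eval}, $\Phi$ is a cocycle.

The supertrace sees only the part of length one. Hence
\[
\str\Phi(\gamma)(a_1\cdots a_p)=\sum_{\text{rotations}}\pm\str F_p(a_1,\dots,a_p)\in\bar C\otimes R .
\]
By \eqref{equ:div}, the value of this on $b_1\cdots b_q$ is that of $\Div(\mu+\gamma)=\Div\gamma$.
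\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By Lemmas \ref{lem:ghost}, \ref{lem:zero} and \ref{lem:factor},
\[
\Div=D\beta+\rho\quad\text{in }CE(\hb,\Hom(N,\bar C)),\qquad\rho\in F^d .
\]
All maps involved preserve the weight, and the null-homotopies may be chosen to do so. Then $\beta$ and $\rho$ preserve the weight as well.

An element of $\Hom(N,\bar C)$ of weight $w$ maps the part of $N$ of weight $-n$ to the part of $\bar C$ of weight $w-n$. Only $0\leq n<w$ can contribute. By the finiteness statements of section \ref{sec:cochains}, every such element of a fixed degree lies in $C\otimes\bar C$, and it vanishes if $w=0$. So $\beta$ and $\rho$ take values in $C\otimes C$, and $\beta\in F^1$.

Thus $\Div$ is exact in $F^1/F^d$ over $\hb$. Since $\hb\subset\h$ is a quasi-isomorphism, the same holds over $\h$. Restricting to $\g$ and symmetrizing the two outputs gives $o(\g)\geq d$.
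\end{proof}

\section{The order is at most $d$}
\label{sec:upper}

\begin{prop}
\label{prop:upper}
Let $d\geq2$. There are a test algebra $R$ with $\m^{d+1}=0$ and a Maurer--Cartan element $\gamma\in\g\otimes\m$ such that $\delta\gamma$ is not $\p_\gamma$-exact. Consequently $o(\g)\leq d$.
\end{prop}

\subsection{The case $d=2$}
Write $x=x_1$, $y=x_2$ and $t=x_{\{1,2\}}$, so that $\p t=\pm(xy-yx)$. Cyclic words in $x$ and $y$ are closed and have degree zero in $\g$. Up to a nonzero constant, their bracket is
\[
\{f,f'\}=\p_xf\cdot\p_yf'-\p_yf\cdot\p_xf',
\]
where $\p_x,\p_y$ are the cyclic derivatives. As cyclic words,
\begin{align*}
\{x^3,xy^3\}&=3x^2(y^2x+yxy+xy^2)=6x^3y^2+3x^2yxy,\\
\{x^4,y^3\}&=12x^3y^2,\\
\p(tx^2y)&=\pm(xy-yx)x^2y=\pm(x^2yxy-x^3y^2).
\end{align*}
Therefore
\begin{equation}
\label{equ:relation}
4\{x^3,xy^3\}-3\{x^4,y^3\}=\pm12\,\p(tx^2y).
\end{equation}

Let $R_2$ be the cohomology ring of a closed surface of genus two. It has a basis $1,\alpha_1,\beta_1,\alpha_2,\beta_2,\epsilon$, with $\alpha_i,\beta_i$ of degree one. We have $\alpha_i\beta_i=-\beta_i\alpha_i=\epsilon$, and the other products of basis elements of positive degree vanish. By \eqref{equ:relation} there is a constant $\kappa\neq0$ such that
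\[
\gamma_2=4x^3\alpha_1+xy^3\beta_1-3x^4\alpha_2+y^3\beta_2+\kappa\,tx^2y\,\epsilon
\]
is a Maurer--Cartan element. It defines a cyclic $A_\infty$-structure $m'$ on $\Lambda(e_1,e_2)\otimes R_2$. All words have length at least three, so $m'_0=m'_1=0$.

We claim that
\begin{equation}
\label{equ:two}
\str\big(c\mapsto\pm m'_3(e_1,c,e_1e_2)\big)\ \text{ is a nonzero multiple of }\epsilon .
\end{equation}
Up to normalization, this supertrace is $\sum_I\pm\gamma_2(e_{I^c},e_1,e_I,e_1e_2)$. Only a word containing $t$ can contribute, and it must be rotated so that $t$ comes last. This leaves the rotation $(x,x,y,t)$ of $tx^2y$ and the index $I=\{2\}$. There is exactly one nonzero term, which proves \eqref{equ:two}.

\subsection{The general case}
Put
\[
R'=\R[\lambda_3,\dots,\lambda_d]/(\lambda_3^2,\dots,\lambda_d^2),\qquad|\lambda_i|=2,\qquad R=R_2\otimes R',
\]
with zero differential. Then $\m^{d+1}=0$. Let $Cl$ be the Clifford algebra over $R'$ on anticommuting generators $e_3,\dots,e_d$ with $e_i^2=\lambda_i$. The coefficient of $\tau=e_3\cdots e_d$ is a graded trace on $Cl$, and the associated pairing does not depend on the $\lambda_i$. Both statements are clear for one generator and pass to tensor products. Hence
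\[
m_n(a_1v_1,\dots,a_nv_n)=\pm m'_n(a_1,\dots,a_n)\,v_1\cdots v_n,\qquad a_i\in\Lambda(e_1,e_2),\ v_i\in Cl,
\]
is a cyclic $A_\infty$-structure on $A\otimes R$, with $m_0=m_1=0$. Write $m=\mu+\gamma$.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We evaluate $\Div\gamma$ on the pair of one-letter words $(e_1\tau)\otimes(e_1e_2\tau)$. Up to an overall sign, the operator in \eqref{equ:div} is the tensor product of the operator in \eqref{equ:two} with the operators
\[
v\mapsto(-1)^{|v|}e_i\,v\,e_i\quad\text{on the span of }1,e_i,\qquad 3\leq i\leq d .
\]
The $i$-th of these sends $1$ to $\lambda_i$ and $e_i$ to $-\lambda_ie_i$. Its supertrace is $2\lambda_i$. So the value of $\Div\gamma$ is a nonzero multiple of $\epsilon\lambda_3\cdots\lambda_d\neq0$.

On the other hand, $m_0=m_1=0$ and $R$ has zero differential. So $\p_\gamma$ strictly increases the total length of words in $C\otimes C\otimes R$. Every $\p_\gamma$-exact element therefore vanishes on pairs of one-letter words. Hence $\delta\gamma$ is not exact.

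If $o(\g)>d$, then $\delta=D\beta+\rho$ with $\rho\in F^{d+1}$. Here $\rho(\gamma)=0$, since $\m^{d+1}=0$. By \eqref{equ:eval}, $\delta\gamma$ would be exact.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} together prove Theorem \ref{thm:order}.

\section{The proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{The minimal model}
Start with the homogeneous structure $\fp$ on $H$ from section \ref{sec:pieri}. By Theorem \ref{thm:order} and Lemma \ref{lem:invariance}, $\fp_{\bullet,2,0}=D\beta$ in $F^1/F^d$ for some $\beta$.

We may take $\beta$ homogeneous. To see this, let $GL(U)$ act on the components with $k$ inputs as on $\Hom(E_kH,E_2H\otimes(\det U)^{\otimes k})$. Then $D$ is equivariant and $\fp_{\bullet,2,0}$ is invariant. The weight preserving cochains of a given degree form a product of finite dimensional representations. So we can project $\beta$ first to these and then to the invariants.

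Transport $\fp$ along the family with $\ff_{1,1,0}=\mathrm{id}$, $\ff_{\bullet,2,0}=\pm\beta$ and no other components. By Lemma \ref{lem:invariance}, the new structure has $\fp_{k,2,0}=0$ for $k<d$. It is still homogeneous. By Proposition \ref{prop:pieri}, all its other loop operations with fewer than $d$ inputs vanish too.

\subsection{Arbitrary models}
By \cite[Section 4]{Kon}, $T$ is $L_\infty$-isomorphic to the direct sum of the tree part of $H$ and an acyclic complex $W$. Give $H\oplus W$ the operations of $H$ and the differential of $W$. Transport this structure to $T$ along the $L_\infty$-isomorphism.

The isomorphism and its inverse have only tree components. So a transported operation with $k$ inputs is a sum of graphs, each consisting of one old operation with at most $k$ inputs and of tree components. If $k<d$, the old operation is of tree type, and then so is the whole graph. This proves (1).

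Part (2) follows from $o(\g)\leq d$ and Lemma \ref{lem:invariance}. Finally, since $d\geq2$, the cobracket induced on $H$ is zero. If $\g$ were formal, it would have a model without loop operations, contrary to (2). \qed

\begin{rem}
All constructions above are homogeneous for the diagonal torus of $GL(U)$, if the parameters in section \ref{sec:upper} are given suitable weights. So Theorem \ref{thm:order} and the minimal model persist when the $e_i$ have arbitrary odd degrees. This covers the cohomology ring of any compact connected Lie group of rank $d\geq2$. The order of the cobracket then equals the rank. For the relation of such Lie bialgebras to equivariant string topology, see \cite{CFL,CV}.
\end{rem}

\section{Application: Quantum lifts of cyclic deformations}
\label{sec:app}
A \emph{cyclic deformation} of $A$ over a test algebra $R$ is a Maurer--Cartan element $\gamma\in\g\otimes\m$. This is the analogue of a closed star product on the odd vector space.

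\begin{defi}
A \emph{quantum lift} of $\gamma$ is a Maurer--Cartan element $(\gamma_{l,g})$ of the $IBL_\infty$-algebra $\g$ in the sense of \cite{CFL}, with $\gamma_{l,g}\in E_l\g\otimes\m$ and $\gamma_{1,0}=\gamma$.
\end{defi}

Adding $\mu$ to a quantum lift gives a solution of the noncommutative quantum master equation \cite{Bar}, in the version without empty boundary components.

\begin{thm}
\label{thm:lift}
Let $d\geq2$. If $\m^d=0$, every cyclic deformation of $A$ over $R$ is gauge equivalent to one that has a quantum lift. There is a test algebra with $\m^{d+1}=0$ over which this fails.
\end{thm}
\begin{proof}
Let $\ff:H\to\g$ be a quasi-isomorphism from the minimal model of section \ref{sec:proof}. Its tree part induces a bijection on gauge classes of Maurer--Cartan elements. So up to gauge, $\gamma$ is the image of some $\gamma'\in H\otimes\m$.

If $\m^d=0$, every loop operation vanishes on $\gamma'$. Then $\gamma'$, with all other components zero, is a Maurer--Cartan element of the $IBL_\infty$-algebra $H$. Its push-forward along $\ff$ is the required lift.

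For the second statement take $\gamma$ from Proposition \ref{prop:upper}. The equation for $(l,g)=(2,0)$ reads $\p_\gamma\gamma_{2,0}\pm\delta\gamma=0$, and it has no solution. This does not depend on the gauge. Indeed, along a gauge flow $\gamma_s$ generated by $\xi$, the cocycle identity gives
\[
\frac{d}{ds}\,\delta\gamma_s=\xi\cdot\delta\gamma_s\pm\p_{\gamma_s}\delta\xi .
\]
So the gauge transformation carries the cohomology class of $\delta\gamma_0$ to that of $\delta\gamma_s$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKKN} A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef, \emph{The Goldman--Turaev Lie bialgebra in genus zero and the Kashiwara--Vergne problem}, Adv. Math. 326 (2018).
\bibitem{Bar} S. Barannikov, \emph{Modular operads and Batalin--Vilkovisky geometry}, Int. Math. Res. Not. (2007).
\bibitem{CW} R. Campos and B. Ward, \emph{Gravity formality}, arXiv:1707.00638.
\bibitem{CFL} K. Cieliebak, K. Fukaya and J. Latschev, \emph{Homological algebra related to surfaces with boundary}, arXiv:1508.02741.
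\bibitem{CV} K. Cieliebak and E. Volkov, \emph{String topology operations under Chen's iterated integrals and homotopy transfer}, arXiv:2607.03782.
\bibitem{Cos} K. Costello, \emph{Holography and Koszul duality: the example of the M2 brane}, arXiv:1705.02500.
\bibitem{CL} K. Costello and S. Li, \emph{Quantization of open-closed BCOV theory, I}, arXiv:1505.06703.
\bibitem{Ham} A. Hamilton, \emph{Classes on compactifications of the moduli space of curves through solutions to the quantum master equation}, arXiv:0807.2270.
\bibitem{HLV} E. Hoffbeck, J. Leray and B. Vallette, \emph{Properadic homotopical calculus}, arXiv:1910.05027.
\bibitem{Kel} B. Keller, \emph{Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra 123 (1998).
\bibitem{Kelly} G. M. Kelly, \emph{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. 61 (1965).
\bibitem{Kon} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).
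\bibitem{Sch} T. Schedler, \emph{A Hopf algebra quantizing a necklace Lie algebra canonically associated to a quiver}, Int. Math. Res. Not. (2005).
\bibitem{WC} T. Willwacher and D. Calaque, \emph{Formality of cyclic cochains}, Adv. Math. 231 (2012), arXiv:0806.4095.
\end{thebibliography}

\end{document}
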